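\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\area{\operatorname{area}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{la}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{shi}{Shishikura's Inequality}
\begin{document}
\title[Locally omitted values]{A locally omitted value outside a completely invariant domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an entire function of order two, with a bounded set of singular values, which has both a completely invariant attracting basin and a wandering domain. The wandering domain contains a critical value and the projection of a logarithmic singularity of the inverse function. This disproves the conjecture of Bergweiler and Eremenko that a completely invariant domain contains all locally omitted values. It also refutes three published statements whose proofs were known to have a gap, and it gives a negative answer to Baker's question whether a completely invariant domain must be the whole Fatou set.
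\end{abstract}
\maketitle

\section{Introduction and results}

Let $f$ be a transcendental entire function, and let $D$ be a {\em completely invariant domain}, that is, a component of the Fatou set with $f^{-1}(D)=D$. We are concerned with the question which singular values of $f$ have to lie in~$D$.

We write $B(a,r)=\{z:|z-a|<r\}$. A value $a$ is {\em locally omitted} if, for some $r>0$, some component of $f^{-1}(B(a,r))$ contains no $a$-point. If this component is mapped onto $B(a,r)\setminus\{a\}$ as a universal covering, then $f^{-1}$ has a {\em logarithmic singularity} over~$a$. The {\em singular set} is the closure of the set of critical and finite asymptotic values. The functions for which it is bounded form the Eremenko--Lyubich class~$\mathcal B$.

Baker \cite[Theorem~2]{Bak75} stated that $D$ contains all critical values, and he asked whether $D$ is always the whole Fatou set; see \cite{Be,CW}. Eremenko and Lyubich \cite{EL} showed that the answer is positive when the singular set is finite. They also stated, for arbitrary $f$, that $D$ contains the projections of all logarithmic singularities \cite[Lemma~11]{EL}. Bergweiler \cite{Be2} found an example where the projection of an indirect singularity is not in~$D$. Bergweiler and Eremenko \cite{BE} proved that an omitted value belongs to $D$, and conjectured the same for locally omitted values. For functions of finite order they deduced this from the arguments of \cite{Ba,EL}; see \cite[Theorem~2]{BE}.

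In 2016 Duval noticed a gap in the argument of \cite{Ba}, which also affects the three numbered statements just quoted. Rempe and Sixsmith \cite{RS} showed that it cannot be closed by topological means: a simply connected domain with connected preimage may miss critical values, or the projection of a logarithmic singularity. The domains they construct are not shown to be invariant, and the dynamical statements were left open. We show that all of them fail, even for functions of finite order in the class~$\mathcal B$.

\begin{theorem}\label{t1}
There exists an entire function $f\in\mathcal B$ of order $2$ with the following properties.
\begin{itemize}
\item[(a)] The immediate basin $D$ of an attracting fixed point of $f$ is completely invariant.
\item[(b)] The function $f$ has a wandering domain which contains a critical value of $f$ and the projection of a logarithmic singularity of~$f^{-1}$.
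\end{itemize}
\end{theorem}

\begin{cor}
A completely invariant domain need not be the whole Fatou set, and its closure need not contain all critical values or all locally omitted values. In particular, the conjecture of \cite{BE} is false, and so are \cite[Theorem~2]{Bak75}, \cite[Lemma~11]{EL} and the dynamical form of \cite[Theorem~2]{BE}.
\end{cor}

By the results of \cite{EL} and \cite{BE} that are not affected by the gap, the singular set in Theorem~\ref{t1} cannot be finite, and the locally omitted value cannot be an omitted one.

In the example, $D$ contains a curve which spirals towards the wandering domain, changes direction infinitely often, and passes through a sequence of critical values. Each of these values joins two more preimages of the curve. The idea of joining preimages by winding comes from \cite{RS}. The main task is to force such a curve into the basin, together with all critical values that are created in doing so. As in Bishop's work \cite{Bi}, critical points of high multiplicity keep the orbit of the wandering domain small. Mart\'\i-Pete and Shishikura \cite{MS} did this in finite order, and like them we determine the parameters by a fixed point argument. The device of adding a small linear term to a high power was used by Fagella, Jarque and Lazebnik \cite{FJL}.

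Section~2 collects known facts. In Section~3 we construct certain subharmonic functions, and in Section~4 an entire function modelled on them. In Section~5 we obtain $f$ from this function by quasiconformal surgery. Theorem~\ref{t1} is proved in Section~6.

\section{Preliminaries}

We use three standard facts.

(A) If $D$ is a domain and $b\in D$ is not in the singular set of $f$, then every component of $f^{-1}(D)$ contains a $b$-point. This follows from Iversen's Theorem; see \cite[Section~2]{BE}.

(B) Under a proper branched covering between simply connected plane domains, the preimage of a domain containing all critical values is connected.

(C) Let $u$ be subharmonic in $\C$, and harmonic and non-constant near a critical point~$p$. Then the sectors of $\{u<u(p)\}$ at $p$ belong to different components of this set, and the closures of two such components meet only at~$p$ in the region where $u$ is harmonic. Otherwise a closed curve on which $u\le u(p)$ would surround points where $u>u(p)$.

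Besides Koebe's theorem we need the following form of the distortion theorem; see \cite{Po}. If $h$ is univalent in a half-plane $X$ with hyperbolic distance $d_X$, then
\begin{equation}\label{koebe}
\log\frac{h(z)-h(z_0)}{(z-z_0)h'(z_0)}=O(d_X(z,z_0)).
\end{equation}

For quasiconformal maps we refer to \cite{LV}. The next result is a consequence of the ``Key Inequality'' in \cite{Sh}.

\begin{shi}
There are constants $C,r_0$ with the following property. If $\phi:\C\to\C$ is $3$-quasiconformal, fixes $0$ and $1$, and is conformal outside a closed set $E$, then for $|z|\ge r_0$
$$\operatorname{dist}\Bigl(\log\frac{\phi(z)}{z},2\pi i\Z\Bigr)\le C\iint_E\frac{|z|\,dA(\zeta)}{|\zeta|\,|\zeta-1|\,|\zeta-z|}.$$
\end{shi}

\begin{la}\label{qc}
Let $\phi:\C\to\C$ be $3$-quasiconformal, and conformal outside a closed set~$E$.

{\rm (a)} For every $\eps>0$ there exists $\eta>0$ such that $|\phi(z)-z|\le\eps(1+|z|)$ in $\C$ whenever $\phi$ fixes $0$ and $1$ and $\area(E\cap B(0,r))\le\eta r^{3/2}$ for all $r\ge1$.

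{\rm (b)} The function $\log((\phi(z)-\phi(z_0))/(z-z_0))$ has a continuous branch in $\C\setminus\{z_0\}$. Its oscillation in any annulus $r\le|z-z_0|\le2r$ is bounded by an absolute constant.
\end{la}

{\em Proof.} Part (b), and part (a) for bounded $z$, follow from the compactness of normalized $3$-quasiconformal maps. For large $z$, splitting the plane into dyadic annuli shows that the integral above is $O(\sqrt\eta)$, uniformly in~$z$. \qed

\section{Results needed for the construction}

Put
$$v(w)=\log|we^{w+1}|,$$
and let $\Lambda$ be the closure of the bounded component of $\{v<0\}$. This set is starlike, contains $\overline{B(0,1/4)}$, and lies in the closed unit disc. It has a corner at the critical point $-1$ of $v$, and $we^{w+1}$ maps it homeomorphically onto the closed unit disc. Let
$$Z=[-2,-1]\cup\{w:|w|\ge2,\ |\arg(-w)|\le1/5\}.$$
Then $v\le0$ on $Z$, and $v<-1/4$ on the part of $Z$ where $|w|\ge2$.

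Let $r>0$, $0<\eps'<\eps$ and $r+2\eps<1/4$. Let $\Sigma$ be a piecewise smooth arc which crosses $\Lambda\setminus B(0,r+2\eps)$ from the point $r+2\eps$ to a point of $\partial\Lambda$ in the right half-plane. Let $O$ be a thin open strip around~$\Sigma$. For small $t\ge0$ put
$$Y=\bigl(\Lambda\setminus(B(0,r+2\eps)\cup O)\bigr)\cup[-2,-1]\cup[-r-2\eps,-r-t]$$
and $K=\overline{B(0,r)}\cup Y$. The set $Y$ is pathwise connected, and the complement of $K$ is connected.

\begin{la}\label{profile}
If $O$ is thin enough and $t>0$ is small enough, then there are $d>0$, a probability measure $\mu$ on $K$, and a continuous function
$$u(w)=\re w+\int\log|w-s|\,d\mu(s)+\mathrm{const},\qquad|\mathrm{const}|\le2,$$
with the following properties.

{\rm (a)} We have $u\le-d$ on $K\cup Z$. In $\{u>-d\}$ there is exactly one critical point $p$. It is simple, and $u(p)=0$.

{\rm (b)} The set $\{u<0\}$ has two components. One contains $Y\cup Z$. The other one, $\Delta$, contains $\overline{B(0,r)}$, and $\overline\Delta\subset B(0,r+\eps)$.

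{\rm (c)} There is a path in $B(-r,\eps')$ from $Y$ through $p$ to $\overline{B(0,r)}$ on which $u<0$, except at~$p$.
\end{la}

{\em Proof.} Let $v^*=0$ on $\Lambda$ and $v^*=v$ elsewhere. This function is subharmonic, with Riesz measure on $\partial\Lambda$. Let $h_t$ be the Green potential, in the complement of $K$ on the sphere, of the part of this measure that lies in~$O$. We put $h_t=0$ on~$K$. Then $h_t$ is continuous, it is positive off $K$, and it decreases uniformly to $h_0$ as $t\to0$. Comparison with the Green potential in the complement of $[-2,-1]$ shows that $h_t\le1/4$ if $O$ is thin.

The function $u_t=v^*+h_t$ is harmonic off~$K$. It is subharmonic in $\C$, because $u_t\ge v^*$ with equality on~$K$. Moreover $u_t\le0$ on $K\cup Z$, and $u_t-v$ is bounded and harmonic near~$\infty$.

For $x>0$ the set $\{u_t<x\}$ has exactly one unbounded component, which contains $Y\cup Z$. A bounded component meets $K$ by the minimum principle. So there are at most two components. Let $d$ be the infimum of those $x>0$ for which there is only one. Then $d>0$, since $u_t>0$ on the circle $|w|=r+t/2$. Also $d\to0$ as $t\to0$, since $u_0=0$ on $[-r-\eps,-r]$. At the level $d$ the two components touch at a critical point~$p$. By (C), this point is simple and is the only critical point where $u_t>0$. We put $u=u_t-d$.

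It remains to locate $\Delta$ and~$p$. Consider the compact set
$$A=\{r\le|w|\le r+\eps\}\setminus B(-r,\eps'/3).$$
On $A$ the function $u_0$ is positive, except on the circle $|w|=r$ and on the negative axis. On these curves its normal derivatives are positive, and by reflection the derivatives of $u_t$ converge to those of $u_0$ up to these curves. Hence, for small $t$, each point of $A\setminus K$ where $u_t\le d$ is non-critical and is joined to $K$ by a normal segment of length less than $\eps'/3$, along which $u_t$ decreases.

If the point lies on the circle $|w|=r+\eps$, the segment ends on~$Y$. Thus $\overline\Delta$ does not meet this circle. It follows that $p\in B(-r,\eps'/3)$. To obtain (c), follow a path from $p$ to $K$ in each of the two components. If it reaches $A$ first, finish it with a normal segment. \qed

\section{An auxiliary entire function}

Let $N$ be a large integer. For $n\ge0$ put
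$$\ell_n=2^n\sqrt N,\quad R_n=e^{\ell_n},\quad M_n=\ell_n^2,\quad L_n=e^{\sqrt{\ell_n}},\quad\delta_n=R_n^{-4}.$$
We shall choose integers $0=n_0<n_1<n_2<\dots$ and functions $u_1,u_2,\dots$ as in Lemma~\ref{profile}, in the order $u_1,n_1,u_2,n_2,\dots$. The indices $n_1,n_2,\dots$ are called {\em special}, and the other positive integers {\em ordinary}.

The orbit of the wandering domain will visit a point of modulus about $R_n$ for each $n\ge 1$, and will then be contracted and sent back to a neighborhood of~$i$. Each visit creates critical values, which travel along with the orbit. At the next special index they are sent to the attracting basin, together with a piece of the spiral. The ordinary indices allow us to wait until $R_n$ is large enough for this.

A quantity denoted by $o(1)$ can be made as small as we wish, uniformly in all indices and parameters, by taking $N$ large and each $n_k$ large in terms of the preceding choices. In statements concerning a special index $n_k$, it suffices to take $n_k$ large, and later choices do not matter. Only finitely many conditions will be imposed on each~$n_k$. The constants implied by $O(\cdot)$ are absolute.

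\subsection*{The product}
For ordinary $n$ let $P_n(w)=100(ew)^{M_n}$. In this case $u$, $p$, $\Delta$ stand for $v$, $-1$ and the interior of~$\Lambda$.

For $n=n_k$ the letters $u,\mu,K,d,p,\Delta$ refer to~$u_k$. We take for $P_n$ a polynomial of degree $M_n$ with zeros in $K$, whose normalized counting measure tends weakly to $\mu$ as $n\to\infty$. With a suitable leading coefficient,
\begin{equation}\label{approx}
M_n^{-1}\log|e^{M_nw}P_n(w)|\le u(w)+o(1)\quad\text{in }\C,
\end{equation}
and the left side tends to $u$ locally uniformly off~$K$. Thus $e^{M_nw}P_n(w)$ has a critical point near~$p$. After multiplication by a constant of modulus $e^{o(M_n)}$, the critical value is $100$, as it is for ordinary~$n$.

A {\em block} consists of a point $z^*$ and a polynomial $P$. We write $R=|z^*+1|$ and $M=\deg P$. We use the following blocks.
\begin{itemize}
\item {\em Right blocks}, $n\ge1$: $z^*=-1+R_ne^{i\pi/4}$ and $P=P_n$.
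\item {\em Left blocks}, $k\ge0$: $z^*=-1-R_k^{3/2}e^{(-1)^ki\pi/4}$, with $P(w)=\delta_0ew/5$ for $k\ge1$ and $P(w)=\delta_0ew/20$ for $k=0$.
\end{itemize}
Order the blocks by~$R$. Consecutive radii satisfy $R'\ge R^{4/3}$, and always $M\le\log^2R$.

Let $Q(z)=-N(z+1)^2$. Starting with $100e^Q$, we introduce one factor for each block. If $\tilde F$ is the product obtained so far, we choose $z_0$ with
$$\tilde F(z_0)=P(-z_0/s),\qquad s=M/Q'(z_0),$$
and multiply $\tilde F$ by $P((z-z_0)/s)/P(-z_0/s)$. The logarithm of the quotient of the two sides of this equation is $Q(z_0)+O(\log^3R)$ in $B(z^*,1)$, and $\re Q(z^*)=0$. So Rouch\'e's theorem gives a solution $z_0=z^*+o(1)$. For the $n$-th right block we write $z_n,s_n$ instead of $z_0,s$. We call $w=(z-z_0)/s$ the {\em coordinate} of the block.

Each factor has the form $\prod(1-z/a_j)$, with $M$ zeros satisfying $|a_j-z_0|\le2|s|$. Hence we obtain an entire function $F=100e^Q\Pi$ of order~$2$. We have $\Pi(z)=1+o(1)$ for $|z|\le R_0$. Outside the discs $B(z_0,4|s|)$,
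\begin{equation}\label{Pi}
\log|\Pi(z)|=O(\log^3(|z|+2)),\qquad|\Pi'/\Pi|\le\tfrac23|Q'|\quad\text{if }|z+1|\ge\tfrac12 .
\end{equation}
Expanding $\log\tilde F$ at $z_0$, and noting that the later factors are close to $1$ there, we get
\begin{equation}\label{local}
F(z_0+sw)=(1+o(1))\,e^{Mw}P(w),\qquad|w|\le10\,e^{\sqrt{\log R}}.
\end{equation}
These estimates hold for every choice of the $u_k$ and~$n_k$.

Put $b=i/10$. Let $\beta_n$ be the path which starts at $z_n-2s_n$, goes a distance $R_n/10$ in the direction $-s_n$, and then goes straight to~$b$. Note that $\arg(-s_n)=-\pi/4+o(1)$. We have $F=o(1)$ on~$\beta_n$. This follows from (\ref{approx}) and (\ref{local}) for $-4\le w\le-2$. By (\ref{Pi}), $|F|$ decreases on the rest of the first segment, and $e^Q$ dominates on the second one.

\begin{la}\label{F}
The only finite asymptotic value of $F$ is $0$. Let $W=B(0,50)$. The components of $F^{-1}(W)$ are two unbounded domains $T\supset[0,\infty)$ and $\Delta_0\supset(-\infty,-2]$, and bounded domains $\Delta_n$, $n\ge1$. In the coordinate of the $n$-th right block, $\Delta_n$ lies within distance $o(1)$ of $\Delta$, and $F=o(1)$ on compact subsets of $\{u<0\}$.

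For each $n\ge0$ there is a simple critical point with critical value $100+o(1)$, from which one curve of steepest descent of $|F|$ enters $T$ and the other enters~$\Delta_n$. All other critical values are $o(1)$.
\end{la}

We call this critical point the {\em $n$-th saddle}.
\medskip

{\em Proof.} By (\ref{Pi}) there is just one critical point outside the discs $B(z_0,4|s|)$. It lies near $-1$ and is the saddle with $n=0$. Inside these discs we use (\ref{approx}), (\ref{local}) and Hurwitz's theorem. A right block has one critical point near $w=p$, and $F=o(1)$ at its other critical points. A left block has one critical point, near $w=-1$, where $|F|<\delta_0$.

In a right block, the two curves of steepest ascent from the saddle can be joined by an arc close to $\partial\Delta$ on which $u>0$. This gives a Jordan curve on which $|F|>50$. The zeros inside this curve lie in one component of $F^{-1}(W)$, which is~$\Delta_n$. The other zeros of the block lie in $Y$, and hence in $T$, by the estimate on~$\beta_n$. In the same way the zeros of the left blocks lie in~$\Delta_0$. Every bounded component of $F^{-1}(W)$ contains a zero, so there are no further bounded components.

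Near a circle $|z+1|=r$ which is far from all blocks, say $r=R^{7/6}$, we have $F'/F=(1+o(1))Q'$. For $\delta_0/100\le x\le50$ such a circle meets $\{|F|<x\}$ in two arcs, around its two real points. So there are only two unbounded components; they are distinct by~(C). Also, if $a\ne0$, the components of $F^{-1}(B(a,|a|/2))$ meeting these circles have diameters tending to zero. Hence $a$ is not an asymptotic value. \qed

\subsection*{The functions $G_n$}
Let $\vartheta(x)=1$ for $x\le10$ and $\vartheta(x)=0$ for $x\ge40$, and let $\vartheta$ be linear in between. For $n\ge1$ define on $\Delta_n$
$$G_n=\frac F{\delta_n}-L_n\vartheta(|F|)\quad(n\text{ ordinary}),\qquad
G_n=\frac F{\delta_n}+w\,\vartheta(|F|)\quad(n\text{ special}).$$

\begin{la}\label{G}
The map $\delta_nG_n:\Delta_n\to W$ is proper and quasiregular, with dilatation $1+o(1)$. For ordinary $n$, the only critical value of $G_n$ is $-L_n$, and $z_n$ is its only preimage. For special $n$, there are fewer than $M_n$ critical values. They lie within distance $o(1)$ of $\Delta\setminus B(0,r)$. Moreover, $G_n=w+o(1)$ on compact subsets of~$\Delta$.
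\end{la}

{\em Proof.} The ordinary case is clear. Let $n$ be special. Where $u\le-d/2$, both $F$ and $F_w=dF/dw$ have modulus at most $e^{-dM_n/3}=o(\delta_n)$. A similar bound holds on any compact subset of~$\Delta$.

On the rest of $\Delta_n$ we have $F/F_w=o(1)$. Away from $p$ this follows from $\nabla u\ne0$. Near $p$, the function $M_n^{-1}\log F$ has a uniformly non-degenerate critical point at the saddle, and $|F|<50$ forces the distance from the saddle to be at least a constant times $M_n^{-1/2}$. Thus $|F_w/F|$ is at least a constant times $\sqrt{M_n}$.

This gives the bound for the dilatation. It also shows that at a critical point $F_w=-\delta_n$, so that $u>-d/2$ and $F=o(\delta_n)$ there. Finally, the degree is at most~$M_n$. \qed

\subsection*{The left blocks}
Let $c_k$ be the critical point of the $k$-th left block. By (\ref{local}),
$$F(c_0)/\delta_0=-\tfrac1{20}+o(1),\qquad F(c_k)/\delta_0=-\tfrac15+o(1)\quad(k\ge1).$$
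The set $\{z\in\Delta_0:|F|<\delta_0/10\}$ consists of a small Jordan domain around the zero of each left block with $k\ge1$, and of one unbounded domain~$T_0$. The boundary of $T_0$ is a single curve, which meets each circle used in the proof of Lemma~\ref{F} twice.

For $k\ge1$ let $q_k\in\partial T_0$ be the point with $F(q_k)=-\delta_0/10$ whose coordinate in the $k$-th left block is close to the root $w<-1$ of $we^{w+1}=-1/2$. The left blocks lie alternately below and above the real axis. Hence these points occur on $\partial T_0$ in the order
\begin{equation}\label{order}
\dots,q_5,q_3,q_1,q_2,q_4,\dots.
\end{equation}
Let $2\pi J_k$ be the increment of $\arg F$ along $\partial T_0$ from $q_k$ to $q_{k+1}$. The integers $J_1,J_2,\dots$ are non-zero and alternate in sign. Put $J_0=0$.

\subsection*{The choice of $u_k$}
Put
$$r_k=\frac15+\frac{2^{-k}}{100},\qquad\eps_k=\frac{2^{-k}}{1000},\qquad\rho_k=r_k+3\eps_k,$$
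so that $r_{k-1}=r_k+10\eps_k$. For $k\ge1$ consider the spiral
$$\Gamma_k(x)=-\bigl(\rho_k+4\eps_k(1-x)\bigr)e^{2\pi iJ_{k-1}x},\qquad0\le x\le1,$$
which leads from $-r_{k-1}+3\eps_k$ to $-\rho_k$.

Suppose that the choices up to $n_{k-1}$ have been made. Let $F^*$ be the function obtained if all larger indices are ordinary. As $n_k\to\infty$, we have $F\to F^*$ locally uniformly, whatever the later choices are. So we may read off the integer $J_{k-1}$ from $F^*$, and also, with any desired accuracy, the critical values of $G_{n_{k-1}}$ if $k\ge2$.

Write $M=M_{n_{k-1}}$. By Lemma~\ref{G} there are fewer than $M$ such critical values, and their moduli lie between $r_{k-1}-\eps_k$ and $1/4$. Hence there is a ray $\arg w=\theta$, with $|\theta|\le1$, whose distance from them exceeds $1/(10M)$. For $k=1$ take $\theta=0$.

Let $\Sigma$ consist of the segment $[r_k+2\eps_k,\rho_k]$, the spiral $-\Gamma_k$, the short arc of the circle $|w|=r_{k-1}-3\eps_k$ leading to this ray, and the ray from there to~$\partial\Lambda$. We apply Lemma~\ref{profile} with $r=r_k$, $\eps=\eps_k$ and $\eps'=\eps_{k+1}/10$. This defines $u_k$ and a set $Y_k=Y$. If $O$ is thin, then $Y_k$ contains
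\begin{equation}\label{Y}
\Gamma_k,\qquad[-2,-r_{k-1}+3\eps_k],\qquad B(-r_{k-1},2\eps_k),
\end{equation}
and, for $k\ge2$, the discs of radius $1/(20M)$ around the critical values of $G_{n_{k-1}}$. Now $n_k$ is chosen large.

\section{Construction of $f$}

\subsection*{Surgery}
Our parameters are complex numbers $y_n,t_n$ $(n\ge0)$ and $\omega_k$ $(k\ge1)$ with
\begin{equation}\label{par}
|y_n-i|\le\tfrac1{10},\qquad|t_n|\le\ell_n,\qquad|\omega_k+\tfrac15|\le\tfrac1{50}.
\end{equation}

Define $G_0=F/\delta_0$ on $\Delta_0$, with the following modification for each $k\ge1$. On the component of $\{|F/\delta_0+1/5|<1/20\}$ containing $c_k$, we add the constant $\omega_k-F(c_k)/\delta_0$, multiplied by a cut-off function of $x=|F/\delta_0+1/5|$. The cut-off equals $1$ for $x\le1/100$ and decreases linearly to $0$ at $x=1/20$. Then $G_0$ is $3$-quasiregular, its critical points are the $c_k$, and $G_0(c_k)=\omega_k$ for $k\ge1$.

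Let $\theta_n(x)=1$ for $x\le\sqrt{\delta_n}$ and $\theta_n(x)=0$ for $x\ge1$, and let $\theta_n$ be linear in $\log x$ in between. The map
$$\Phi_n(z)=y_n\vartheta(|z|)+z\exp(t_n\theta_n(|z|))$$
is $2$-quasiconformal and is the identity for $|z|\ge40$. Moreover,
\begin{equation}\label{Phi}
\log\frac{\Phi_n(z)-y_n}{z}=O(\ell_n)
\end{equation}
for a continuous branch of the logarithm. Put $g=\Phi_n(\delta_nG_n)$ on $\Delta_n$ for $n\ge0$, and $g=F$ elsewhere. Then $g$ is $3$-quasiregular. With
$$\iota_n(\xi)=y_n+\delta_ne^{t_n}\xi$$
we have $g=\iota_n\circ G_n$ wherever $|G_n|\le\delta_n^{-1/2}$.

Let $\phi$ be the quasiconformal map which fixes $0$ and $1$ and has the same complex dilatation as~$g$. Then
$$f=g\circ\phi^{-1}$$
is entire. The map $\phi$ depends continuously on the parameters, in the product topology.

The dilatation is supported on a set $E$ which consists of the sets $\{z\in\Delta_n:\sqrt{\delta_n}/2\le|F|\le40\}$ and of small neighborhoods of the points~$c_k$. By (\ref{Pi}), outside the discs $B(z_0,4|s|)$ the points of $E$ satisfy $\re z<-1$ and
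$$\re\,(z+1)^2=O\bigl(N^{-1/2}\log^3(|z|+2)\bigr).$$
Hence $\area(E\cap B(0,r))=o(1)\sqrt r$ for $r\ge1$, and Lemma~\ref{qc} gives
\begin{equation}\label{phi1}
\phi(z)=z+o(1)(1+|z|).
\end{equation}

The lemma also applies in the coordinate of the $n$-th right block. In this coordinate $E\cap\Delta_n$ has area $o(1)$, because $u=o(1)$ on it. The rest of $E$ lies in $|w|\ge R_n/(10|s_n|)$. Its area in $|w|<r$ is $O(r^{1/2}|s_n|^{-3/2})=o(1)r^{3/2}$, since $|s_n|\ge1/R_n$. Thus
\begin{equation}\label{phi2}
\phi(z_n+s_nw)=\phi(z_n)+\kappa_ns_n\bigl(w+o(1)(1+|w|)\bigr),
\end{equation}
where $|\kappa_n-1|\le1/2$ by (\ref{phi1}).

By (\ref{phi1}) and Lemmas~\ref{F} and~\ref{G}, the function $f$ has order $2$, and its singular set lies in
\begin{equation}\label{sing}
B(0,1/100)\cup B(i,1/5)\cup B(100,1).
\end{equation}
Its finite asymptotic values are $0$ and~$y_0$. The $1/4$-neighborhood $S$ of $[0,100]$ is mapped into $B(0,1/100)$. So $f$ has an attracting fixed point whose immediate basin $D$ contains~$S$. Let $\A$ be the full basin of this point.

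\subsection*{A branch of the inverse}
Let $X=\{\im z>1/20\}$. Substitute $z=-1+i\sqrt{-\zeta}$, where $\zeta$ varies in the convex sector $|\arg(2i+\frac12-\zeta)|<\pi/4$. As a function of $\zeta$, $\log F$ has derivative $-N(1+o(1))$ there. Hence there is a branch $\psi_0$ of $F^{-1}$ in $X$ with
$$(\psi_0(z)+1)^2=2i-(1+o(1))\frac{\log z}{N}+o(1),\qquad\im\psi_0>0.$$
The distance from $\psi_0(z)$ to $E$ is at least a constant times $|\psi_0(z)|$, and $g=F$ on $\psi_0(X)$. Therefore $\psi=\phi\circ\psi_0$ is a branch of $f^{-1}$ in $X$, and (\ref{phi1}) yields
\begin{equation}\label{psi}
\im\psi(z)>\frac12,\qquad\psi'(z)=\frac{1+o(1)}{z\,Q'(\psi_0(z))}.
\end{equation}
If $|z|\le R_j$ with $j\ge1$, then $|\psi(z)|=O(\sqrt{\ell_j})$, so that $|\psi(z)|\le R_{j-1}$. If $|z|\le R_0$, then $\psi(z)=i+o(1)$. So the iterates of $\psi$ satisfy
\begin{equation}\label{return}
\psi^{n+3}\bigl(X\cap B(0,R_{n+2})\bigr)\subset B(i,1/10).
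\end{equation}

Let $\tau$ be the image under $\phi$ of the segment from $\psi_0(b)$ to $\phi^{-1}(b)$. The sets $\{\re z>-1,\ \re\,(z+1)^2\ge x\}$ are convex for $x>0$, and so $f(\tau)\subset B(0,1/5)$. Thus $\tau$ joins $\psi(b)$ to $b$ in $X\cap\A$. Since $\phi'=1+o(1)$ on the segment, the oscillation of $\arg(z-a)$ on $\tau$ is at most $2\pi$ for every $a\notin\tau$.

\subsection*{Passing from one block to the next}
We define a univalent map $\chi_n$ in $B(0,L_n)$ for $n\ge1$. For special $n$ put $\chi_n(\zeta)=z_n+s_n\zeta$. For ordinary $n$, use (\ref{local}) to write
$$F(z_n+s_nw)=100\,\sigma(w)^{M_n},\qquad\sigma(w)=(1+o(1))we^{w+1},$$
and put
$$\chi_n(\zeta)=z_n+s_n\sigma^{-1}\Bigl(\bigl(\delta_n(L_n+\zeta)/100\bigr)^{1/M_n}\Bigr).$$
Here we take the principal root and the branch of $\sigma^{-1}$ near $[0,1]$ that fixes~$0$. Then $G_n(\chi_n(\zeta))=\zeta$. The map $\chi_n$ extends continuously to $-L_n$, with value~$z_n$. The coordinate of $\chi_n(0)$ is close to the positive point of $\partial\Lambda$, which exceeds~$1/4$.

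For $n\ge0$ let
$$h_n=\psi^{n+3}\circ\phi\circ\chi_{n+1},\qquad H_n=\frac{h_n-h_n(0)}{h_n(1)-h_n(0)}.$$
If $n+1$ is ordinary, then $H_n$ is holomorphic and univalent in $B(0,L_{n+1})$, so Koebe's theorem applies. If $n+1$ is special, we use (\ref{phi2}). For $n_{k-1}\le n<n_k$ it follows that the map
$$\hat H_n=H_n\circ H_{n+1}\circ\dots\circ H_{n_k-1}$$
is injective for $|\zeta|\le5L_n$ and satisfies there
\begin{equation}\label{H}
|\hat H_n(\zeta)-\zeta|\le O\bigl((1+|\zeta|)^2/L_{n+1}\bigr)+\eta_k(1+|\zeta|),
\end{equation}
where $\eta_k\to0$ as $n_k\to\infty$. It is holomorphic outside the annulus $r_k\le|\zeta|\le r_k+\eps_k$.

By Lemma~\ref{G}, the map $\Theta_k=G_{n_k}\circ\chi_{n_k}$ is $\zeta+o(1)$ in a neighborhood of $\overline{B(0,r_k)}$. We may assume that $\hat H_{n_k}$ $(k\ge0)$ and $\Theta_k^{-1}$ $(k\ge1)$ differ from the identity by less than $\eps_{k+1}^3$ on this disc. Define injective maps $\Psi_k$ on $B(0,r_{k-1}-\eps_k)$ by
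$$\Psi_1=\hat H_0,\qquad\Psi_{k+1}=\Psi_k\circ\Theta_k^{-1}\circ\hat H_{n_k}.$$
Then $|\Psi_k(\zeta)-\zeta|<10^{-3}$. Cauchy's estimate, applied to each factor, gives $|\Psi_k'-1|<10^{-3}$ on the circle $|\zeta|=\rho_k$. Thus $B_k=\Psi_k(B(0,\rho_k))$ is a Jordan domain whose boundary meets each ray from $0$ exactly once, and
\begin{equation}\label{nest}
B(0,0.19)\subset\overline{B_{k+1}}\subset\Psi_k(B(0,r_k))\subset B_k .
\end{equation}

\begin{la}\label{fix}
The parameters can be chosen such that $h_n=\iota_n\circ H_n$ for all $n\ge0$, and $\omega_k=\Psi_k(-\rho_k)$ for all $k\ge1$.
\end{la}

{\em Proof.} We need a fixed point of the map
$$(y_n,t_n,\omega_k)\mapsto\Bigl(h_n(0),\ \log\frac{h_n(1)-h_n(0)}{\delta_n},\ \Psi_k(-\rho_k)\Bigr).$$
The first and third entries satisfy (\ref{par}), by (\ref{return}) and the estimate for~$\Psi_k$.

The number $h_n(1)-h_n(0)$ is the product of three factors: $\chi_{n+1}(1)-\chi_{n+1}(0)$, a difference quotient of $\phi$, and a difference quotient of~$\psi^{n+3}$. The first does not depend on the parameters, and its principal logarithm is $-\ell_{n+1}+O(\sqrt{\ell_n})$. The second is taken over a distance at least a constant times $|s_{n+1}|/(M_{n+1}L_{n+1})$. By (\ref{phi2}) and Lemma~\ref{qc}(b), it has a logarithm which is continuous in the parameters and is $O(\sqrt{\ell_n})$. By (\ref{psi}) and Koebe's theorem, the third has a continuous logarithm equal to $-\ell_{n+1}+O((n+3)\log\ell_n)$.

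Since $\log\delta_n=-2\ell_{n+1}$, the second entry has a continuous branch which is $o(\ell_n)$. So we have a continuous self-map of the product of discs (\ref{par}), and the Schauder--Tychonoff theorem applies. \qed

\section{Proof of Theorem 1}

Fix parameters as in Lemma~\ref{fix}. Then
$$f^{n+3}\circ\iota_n\circ H_n=\phi\circ\chi_{n+1}.$$
Moreover $f\circ\phi\circ\chi_n=\iota_n$ for ordinary $n$, and $f\circ\phi\circ\chi_{n_k}=\iota_{n_k}\circ\Theta_k$ on $B(0,r_k)$. Consequently,
\begin{equation}\label{orbit}
\text{the orbits of $\iota_n(\hat H_n(\zeta))$ and $\iota_0(\Psi_k(\zeta))$ contain }\phi(\chi_{n_k}(\zeta)),
\end{equation}
where $n_{k-1}\le n<n_k$. For such $n$ put
$$V_n=\hat H_n\bigl((Y_k\cup Z)\cap\overline{B(0,5L_n)}\bigr).$$
This set is pathwise connected. For $\zeta\in Y_k\cup Z$ with $|\zeta|\le5L_n$, the point $\chi_{n_k}(\zeta)$ lies in $T$, and $g=F=o(1)$ there. Hence (\ref{orbit}) gives
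\begin{equation}\label{V}
\iota_n(V_n)\subset\A\cap W.
\end{equation}

By (\ref{H}) and a degree argument, $V_n$ contains the set
\begin{equation}\label{sector}
\{\xi:3\le|\xi|\le4L_n,\ |\arg(-\xi)|\le1/10\}.
\end{equation}
For $n\ge1$ it also contains all critical values of~$G_n$. For ordinary $n$ this follows from (\ref{sector}). For special $n$ it follows from (\ref{H}) and the discs mentioned after (\ref{Y}), because $1/L_{n+1}=o(1/M_n)$.

We first connect $\iota_n(V_n)$ to $b$, keeping control of the winding.

\begin{la}\label{alpha}
For every $n\ge0$ there is a path $\alpha_n$ in $\A\cap W$ from $\iota_n(-3L_n)$ to $b$ which avoids $\iota_n(B(0,2L_n))$, and on which the oscillation of $\arg(z-y_n)$ is $O((n+3)\ell_n)=o(M_n)$.
\end{la}

{\em Proof.} We use downward induction on $n$ in each range $n_{k-1}\le n<n_k$. Put $m=n+1$ and $\zeta_0=H_n^{-1}(-3L_n)=-3L_n(1+o(1))$. We construct a path $\beta$ in $\phi^{-1}(\A)$ from $\chi_m(\zeta_0)$ to $\phi^{-1}(b)$.

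If $m$ is special, we go straight to $\chi_m(-3L_n)$, follow $\beta_m$ from there to $b$, and add a short segment to $\phi^{-1}(b)$.

Let $m$ be ordinary, so that $\alpha_m$ is already known. We first follow $\chi_m([\zeta_0,-L_m])$ to~$z_m$. This is allowed by (\ref{V}) and (\ref{sector}), applied to~$m$.

Next consider the path which goes from the value of $F$ at the $m$-th saddle straight to $b$, then backwards along $\alpha_m$, and then along $\iota_m([-3L_m,-L_m])$. It lies in~$\A$. Lift it by $g$, starting at the saddle and entering~$\Delta_m$. By Lemma~\ref{G} the lift ends at~$z_m$. Over $\alpha_m$ we have $|G_m|\ge2L_m$, and over the last segment $\arg F$ is constant. Thus (\ref{Phi}) and the induction hypothesis show that the oscillation of $\arg F$ on the lift is $o(M_m)$. Hence $\arg\sigma=\pi+o(1)$ on it, and in the coordinate of the block the lift stays within $o(1)$ of $[-1,0]$.

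We follow this lift backwards to the saddle. Then we follow the curve of steepest descent into $T$, whose image lies in~$S$. It stays close to the negative axis of the coordinate, and near $w=-2$ we pass to $\beta_m$ and finish as before.

In both cases $\beta$ avoids $\chi_m(B(0,\frac52L_n))$, and the oscillation of $\arg(z-\chi_m(0))$ on $\beta$ is at most~$2\pi$. Also $R_m^{-2}\le|z-\chi_m(0)|\le2R_m$ on $\beta$, and $\phi(\beta)$ has diameter $O(\ell_n)$ with respect to~$d_X$.

Let $\alpha_n$ consist of $\psi^{n+3}(\phi(\beta))$, followed by $\psi^{n+2}(\tau),\dots,\psi(\tau),\tau$. This path lies in $\A\cap W$. Its first part avoids $\iota_n(B(0,2L_n))$ by injectivity. The part $\psi^j(\tau)$ avoids this disc too, since $f^{j+1}$ maps it into $B(0,1/5)$ and maps the disc into $\{\im z>1/2\}$. Finally, $y_n=\psi^{n+3}(\phi(\chi_m(0)))$. So Lemma~\ref{qc}(b) and (\ref{koebe}) show that the oscillation of $\arg(z-y_n)$ on each of the $n+4$ parts is $O(\ell_n)$. The constant does not depend on the one in the induction hypothesis. \qed
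\medskip

We now find the spiral in the basin. Note that $\omega_k\in\partial B_k$.

\begin{la}\label{gamma}
For every $k\ge1$ there is a path $\gamma_k$ from $\omega_k$ to $\omega_{k+1}$ with $\iota_0(\gamma_k)\subset\A$. Apart from its endpoints it lies in $B_k\setminus\overline{B_{k+1}}$, and the increment of the argument along it differs from $2\pi J_k$ by less than~$1$.
\end{la}

{\em Proof.} Put $n=n_k$ and $\eps=\eps_{k+1}$. We work in the coordinate $w$ of the $n$-th right block, and call a point {\em good} if $\phi(\chi_n(w))\in\A$. By (\ref{V}), a point of $\Delta_n$ is good if the value of $G_n$ there lies in~$V_n$. By (\ref{Y}) and (\ref{H}), the set $V_n$ contains
$$B(-r_k,\eps)\quad\text{and}\quad\hat H_n\bigl([-5L_n,-r_k+3\eps]\cup\Gamma_{k+1}\bigr).$$

Recall that $|p+r_k|<\eps/10$. Near $p$, take the branch of $\log(F/100)$ which is small at the saddle. As $n\to\infty$, the function $M_n^{-1}\log(F/100)$ tends to a holomorphic function with real part $u_k$ and a double zero at~$p$. Choose $\eta<\eps/10$ so small that this limit has no other zero in $\overline{B(p,\eta)}$, and that $\{u_k<0\}$ meets this disc in two sectors. We construct a good path in four steps.

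{\em Step 1.} Go from $-\rho_k$ along the real axis in $Y_k$, and then along the path of Lemma~\ref{profile}(c) into $B(p,\eta)$. Within the sector so reached, pass to the curve of steepest descent from the saddle into $T$, and follow it up to the saddle. All values of $g$ on this path lie in~$S$.

{\em Step 2.} There is a path in $V_n\cap\{\re\xi\le\re p-\eps/4\}$ from $-3L_n$ to $p-\eps/4$. Consider the path which goes from the value of $F$ at the saddle straight to $b$, then backwards along $\alpha_n$, and then along the image under $\iota_n$ of the path just mentioned. Lift it by $g$ from the saddle into~$\Delta_n$. The lift is good.

We claim that the lift stays in $B(p,\eta)$. As long as it does, we have $F/\delta_n=(1+o(1))G_n$ over $\alpha_n$, and
$$\re F/\delta_n=\re(G_n-w)\le-\eps/10$$
over the last part. By Lemma~\ref{alpha} and (\ref{Phi}), it follows that $\log(F/100)=o(M_n)$ on the lift. This is impossible on $\partial B(p,\eta)$, which proves the claim. At the endpoint, $|F|/\delta_n\le\eps/4+\eta<\eps/2$.

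{\em Step 3.} Continue along the curve of steepest descent of $|F|$ until it reaches $\partial B(p,\eta)$. On this curve $|G_n-w|<\eps/2$. So $G_n\in B(-r_k,\eps)$, and the curve is good. Since $\arg F=o(M_n)$ on it, its endpoint lies in a compact subset of $\Delta$ that does not depend on~$n$. By Lemma~\ref{profile}(c) we can go on to $\overline{B(0,r_k)}$ within a fixed compact subset of $\Delta\cap B(-r_k,\eps/5)$. There $G_n=w+o(1)$, so this part is good as well.

{\em Step 4.} Go straight to $\Theta_k^{-1}(\hat H_n(-r_k+\eps/2))$, and then follow the image of $[-r_k+\eps/2,-r_k+3\eps]\cup\Gamma_{k+1}$ under $\Theta_k^{-1}\circ\hat H_n$. Here again $G_n$ takes its values in~$V_n$.

Apart from its endpoints, the whole path lies in $B(0,\rho_k)$ and outside the image of $\overline{B(0,\rho_{k+1})}$ under $\Theta_k^{-1}\circ\hat H_n$. Until it reaches the image of $\Gamma_{k+1}$, it stays within distance $\eps$ of the negative axis. By (\ref{orbit}), its image under $\Psi_k$ is the required path~$\gamma_k$. \qed

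\begin{la}\label{join}
All points of $G_0^{-1}(\omega_1)$ lie in one component of $G_0^{-1}(\bigcup_k\gamma_k)$.
\end{la}

{\em Proof.} We describe the Riemann surface of $G_0^{-1}$ over the annulus $1/10\le|\xi|<1$. There are no asymptotic values in this annulus, and the critical points over it are the $c_k$, $k\ge1$. Consider the radial segment from $\omega_k$ to the inner circle. By (\ref{local}), one of its two lifts from $c_k$ ends on $\partial T_0$ next to~$q_k$. The other ends on the small closed curve around the zero of the $k$-th left block.

Lift the outward radial segments, starting on~$\partial T_0$. The lifts fill a copy $\mathcal L$ of the surface of the logarithm, with a radial slit going outwards from each~$c_k$. The lifts starting on the $k$-th small curve fill a single sheet $\mathcal S_k$, slit from $\omega_k$ outwards, and $\mathcal S_k$ is attached crosswise to the $k$-th slit of~$\mathcal L$. Lifting radial segments inwards shows that this is the whole surface. The slits occur on $\mathcal L$ in the order (\ref{order}).

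The slits with index $j\le k$ project outside $B_k$, while those with $j>k$ cross the ring $B_k\setminus\overline{B_{k+1}}$. Hence the parts of $\mathcal L$ and of the sheets $\mathcal S_j$, $j>k$, over this ring form a universal covering $\Omega_k$ of the ring. The lifts of $\gamma_k$ to $\Omega_k$ are ordered like the integers, in the direction of increasing argument. We give the number $0$ to the one that starts at~$c_k$. The initial points of the lifts of $\gamma_1$ are all the points of $G_0^{-1}(\omega_1)$.

The lift number $0$ ends at $c_{k+1}$. Indeed, $\gamma_k$ is homotopic in the ring to a path with monotone argument. By Lemma~\ref{gamma} and the definition of $J_k$, this path lifts to a path on $\mathcal L$ from $c_k$ to $c_{k+1}$. By (\ref{order}), it meets no slit before its endpoint.

The inner boundary of $\Omega_k$ coincides with the outer boundary of $\Omega_{k+1}$, except for one additional loop through $\mathcal S_{k+1}$, which begins and ends at~$c_{k+1}$. So each lift of $\gamma_k$ to $\Omega_k$ is continued by a lift of $\gamma_{k+1}$ to~$\Omega_{k+1}$. This correspondence is onto, preserves the order, and identifies exactly one pair of adjacent lifts, namely the two that end at~$c_{k+1}$.

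If $J_k>0$, these have the numbers $0$ and~$1$. Then positive numbers decrease by one in passing from $k$ to $k+1$, and the others are unchanged. If $J_k<0$, they have the numbers $0$ and~$-1$. Then negative numbers increase by one, and the others are unchanged. Since the $J_k$ alternate in sign, every number eventually becomes~$0$. \qed
\medskip

{\em Proof of Theorem~\ref{t1}.} We have seen that $f$ has order $2$ and belongs to~$\mathcal B$. To prove (a), we show that $\phi(z)\in D$ whenever $g(z)=b$. Such a point $z$ lies in $T$ or in some~$\Delta_n$.

The set $\{z\in T:|F|<1/5\}$ is connected, because the singular values of $F:T\to W$ lie in $B(0,1/100)$. Its image under $\phi$ lies in $\A$ and contains $0$, so it lies in~$D$.

For each $n\ge0$, consider the two lifts from the $n$-th saddle of the segment joining its critical value to~$b$. They connect a $b$-point in $T$ with a $b$-point in $\Delta_n$, within $\phi^{-1}(\A)$. It therefore suffices to connect the $b$-points in $\Delta_n$ with each other in $\phi^{-1}(\A)$.

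For $n\ge1$, the connected set $\iota_n(V_n)\cup\alpha_n\subset\A\cap W$ contains $b$ and all critical values of the proper map $g:\Delta_n\to W$. So we can apply (B) to the component of $\A\cap W$ containing it.

For $n=0$ we have $\omega_1=\hat H_0(-\rho_1)\in V_0$. Thus $\alpha_0\cup\iota_0(V_0)$ contains a path from $b$ to $\iota_0(\omega_1)$. This path avoids $y_0$, so it can be lifted from every $b$-point in $\Delta_0$, and the lift ends in $G_0^{-1}(\omega_1)$. By Lemmas~\ref{gamma} and~\ref{join}, all these endpoints lie in one component of $\phi^{-1}(\A)$.

We have proved that $f^{-1}(b)\subset D$. By (\ref{sing}), the point $b$ is not in the singular set. By (A), every component of $f^{-1}(D)$ meets $D$, and hence $f^{-1}(D)=D$.

To prove (b), let $U_0=\iota_0(B(0,0.19))$. By (\ref{nest}) and the relations leading to (\ref{orbit}), the orbit of a point of $U_0$ consists of points of $\psi(X)$ and of points close to the $\phi(z_n)$. All of these lie in $\{\im z>1/2\}$. By Montel's theorem, $U_0$ is contained in a component $U$ of the Fatou set. The orbit is unbounded and returns to $B(i,1/5)$ infinitely often. In a periodic or preperiodic component of an entire function every orbit is bounded or tends to $\infty$; see \cite{Be}. So $U$ is a wandering domain.

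The disc $U_0$ contains the critical value $g(c_0)=\iota_0(-1/20+o(1))$, and it contains~$y_0$. By (\ref{local}), the zeros of $G_0$ lie in bounded components of $\{|G_0|<1/30\}$. So the unbounded component of this set contains no zeros and no critical points. It is simply connected, and $0$ is the only asymptotic value of $G_0$ in it. Hence $G_0$ maps it onto $B(0,1/30)\setminus\{0\}$ as a universal covering. Thus $f^{-1}$ has a logarithmic singularity over $y_0\in U$. \qed

\end{document}
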